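\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title{Mixing times of two Gibbs samplers for $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The $\beta$-ensemble with density
$$c\cdot\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n e^{-\beta nV(\lambda_i)}$$
and polynomial potential $V$ is the spectrum of a random tridiagonal matrix with dependent entries. Gautier, Bardenet and Valko, following Krishnapur, Rider and Vir\'ag, formulated the conjecture that the Gibbs sampler on these entries mixes in $O(\log n)$ sweeps. We prove this for every convex $V$ and every $\beta>0$. The order $\log n$ cannot be improved, and convexity cannot be dropped: for a certain quartic potential exponentially many sweeps are needed. We then show that a second Gibbs sampler, which moves one particle at a time on a grid of $L$ points, has spectral gap at least $1/(4nL^{2\beta+3})$ in every external field. Consequently, for each $\beta>0$, the ensemble can be sampled approximately in polynomial time without any convexity assumption.
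\end{abstract}

\section{Introduction}

Let $\beta>0$ and let $V$ be a nonconstant polynomial of even degree with positive leading coefficient. The $\beta$-ensemble with potential $V$ is the distribution on $\mathbb R^n$ with density
\begin{equation}\label{1.1}
c\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n e^{-\beta nV(\lambda_i)} .
\end{equation}
Every particle interacts with every other one, and efficient exact simulation relies on special structure. For $\beta=2$ the ensemble is determinantal [see Hough et al.\ (2006)]. For the Hermite, Laguerre and Jacobi weights, Dumitriu and Edelman (2002) and Killip and Nenciu (2004) constructed tridiagonal models from independent random variables. Krishnapur, Rider and Vir\'ag (2016) gave a tridiagonal model for (\ref{1.1}) whose entries form a Markov random field of finite range, and they remarked, for uniformly convex $V$, that this field should mix in logarithmic time. Gautier, Bardenet and Valko (2021) turned the model into an algorithm by applying the Gibbs sampler to the entries. They stated the conjecture, which they attribute to the former authors, that this chain mixes in $O(\log n)$ sweeps, and they supported it by simulations.

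The general theory of the Gibbs sampler does not decide the conjecture. Ascolani, Lavenant and Zanella (2024) proved a sharp entropy contraction for the random scan if the target is strongly log-concave and log-smooth. Wadia (2024) and Goyal, Deligiannidis and Kantas (2025) gave conductance bounds, which lose powers of the dimension, and Blanca and Rafid (2026) derived optimal mixing of systematic scans from approximate tensorization of entropy. In the tridiagonal model the Hessian is unbounded. For a potential such as $V(t)=t^4$ it also degenerates, and for $\beta<1$ the density is not log-concave.

In Section 2 we prove the conjecture for all convex polynomials, all $\beta>0$ and all orders of updating. The proof combines transport estimates with the fact that, in equilibrium, almost all entries of the matrix live on an explicit deterministic scale. In Section 3 we show that the conjecture is false for general polynomials, and that $\log n$ is the correct order for $V(t)=t^4$.

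This leaves the question whether nonconvex potentials can be treated efficiently by another method. For $\beta\le2$ the generating polynomials of $\beta$-ensembles are Lorentzian [Zhang (2026)], which is the setting of the rapid mixing theorem of Anari et al.\ (2019). We know of no corresponding guarantee for general $\beta>2$. In Section 4 we obtain one for all $\beta$ and all external fields by means of an interlacing coupling. Four lemmas are proved in an appendix.

\section{Logarithmic mixing for convex potentials}

Let $n\ge2$, $N=2n-1$ and $x=(x_1,\dots,x_N)=(a_1,b_1,a_2,\dots,b_{n-1},a_n)$. Let $J=J(x)$ be the symmetric tridiagonal matrix with diagonal entries $a_k$ and off-diagonal entries $b_k$. If $x_i=a_k$, we put $\alpha_i=1$ and let $m_i$ be Lebesgue measure on $\mathbb R$. If $x_i=b_k$, we put $\alpha_i=\beta(n-k)$ and $m_i(dt)=t^{\alpha_i-1}dt$ on $(0,\infty)$. By Proposition 2 of Krishnapur, Rider and Vir\'ag (2016), the eigenvalues of $J$ have the density (\ref{1.1}) under
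\begin{equation}\label{2.1}
\pi(dx)=Z^{-1}e^{-U(x)}\prod_{i=1}^Nm_i(dx_i),\qquad U(x)=\beta n\tr V(J(x)).
\end{equation}
An {\it update} redraws one coordinate from its conditional distribution under $\pi$. A {\it sweep} updates every coordinate once, in a prescribed order which may change from sweep to sweep. (Using $b_k^2$ in place of $b_k$ gives the same chain.) We write $\Ent(\mu)$ for the relative entropy of $\mu$ with respect to $\pi$. The letters $c,C$ denote positive constants which depend only on $V$, $\beta$ and any parameter shown as a subscript.

\bigskip

{\bf Theorem 2.1.} {\it Let $V$ be convex and $\gamma>0$. There is a constant $\rho=\rho(V,\beta,\gamma)<1$ such that, for all $n$ and all initial distributions $\mu_0$, the distribution $\mu_t$ after $t$ sweeps satisfies
\begin{equation}\label{2.2}
\Ent(\mu_t)\le\rho^t\,\Ent(\mu_0)+\gamma .
\end{equation}
If $V''>0$ at the minimum of $V$, then (\ref{2.2}) holds with $\rho=\rho(V,\beta)$ and with $C_An^{-A}$ in place of $\gamma$, for every $A>0$.}

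\bigskip

We first fix some notation. For quadratic $V$ the coordinates are independent and one sweep yields $\pi$, so we assume that $d=\deg V\ge4$. After a translation, $V(0)=V'(0)=0$. Let $p$ be the order of the zero of $V$ at $0$. It is even, and $2\le p\le d$. We write $i\sim j$ if $|i-j|\le2d$, and
$$
\bar x_i=\max_{j\sim i}|x_j|,\qquad \Psi(r)=n(r^p+r^d),$$
$$D(y,x)=U(y)-U(x)-\langle\nabla U(x),y-x\rangle .
$$
Expanding the trace over closed paths shows that $\partial_i\partial_jU=0$ unless $i\sim j$, and that
\begin{equation}\label{2.3}
|\partial_i\partial_jU(x)|\le Cn(r^{p-2}+r^{d-2}),\qquad r=\min(\bar x_i,\bar x_j),
\end{equation}
with $0^0=1$. If $x_i$ is $a_k$ or $b_k$, let $Q_i(x)\ge0$ be the smallest eigenvalue of the principal submatrix of $V''(J(x))$ with indices in $\{k-1,k,k+1\}\cap\{1,\dots,n\}$. The function $U$ is convex on $\mathbb R^N$ (Lemma A.2) and even in each $b_k$. Therefore
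\begin{equation}\label{2.4}
\partial U/\partial b_k\ge0\qquad\mbox{for } b_k\ge0 .
\end{equation}

The proof below imitates the analysis of cyclic coordinate descent in Beck and Tetruashvili (2013): the remaining error is bounded in terms of the progress made in the last sweep. The use of the Knothe--Rosenblatt map for Gibbs samplers is due to Ascolani, Lavenant and Zanella (2024), and the underlying entropy calculation goes back to Talagrand (1996) and Cordero-Erausquin (2002).

\bigskip

{\bf Proof of Theorem 2.1.} We consider one sweep, in the order $1,\dots,N$. For another order, only the order of the coordinates in the two constructions below has to be changed. Let $\nu_0$ have finite entropy and let $\nu_i$ be the distribution after $i$ updates. Each $\nu_i$ has finite entropy. Since $\sum|x_j|^d$ has an exponential moment under $\pi$, each $\nu_i$ has finite moments of order $d$, which justifies the expectations below. We use the Jacobian $\cJ$ and the displacement $v$ of Lemma A.1.

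{\it Step 1: the progress made in a sweep.} Let $X=X^0$ have distribution $\nu_0$. Obtain $X^i$ from $X^{i-1}$ by applying to the $i$th coordinate the increasing map from its conditional distribution under $\nu_{i-1}$ to its conditional distribution under $\pi$, given all other coordinates. Then $X^i$ has distribution $\nu_i$, and with $X'=X^N$ we have
$$X^i=(X_1',\dots,X_i',X_{i+1},\dots,X_N).$$
Fix the coordinates of $X^i$ other than the $i$th. Then $X_i=S(X_i')$ for an increasing map $S$. The chain rule for entropy and the change of variables formula give
$$\Ent(\nu_{i-1})-\Ent(\nu_i)=\E\bigl[U(X^{i-1})-U(X^i)-\log\cJ_S(X_i')\bigr].$$
By Lemma A.1 and (\ref{2.4}) this is at least $\E D(X^{i-1},X^i)$. Hence
\begin{equation}\label{2.5}
\E\cS\le\Ent(\nu_0)-\Ent(\nu_N),\qquad \cS:=\sum_iD(X^{i-1},X^i).
\end{equation}

{\it Step 2: the remaining entropy.} Let $T$ be the Knothe--Rosenblatt map from $\nu_N$, which has a positive density, to $\pi$. Thus $T_i(x)$ depends only on $x_1,\dots,x_i$ and increases in $x_i$, and $Y=T(X')$ has distribution $\pi$. If $\cJ_i$ is the Jacobian of $T_i$ in its last variable, evaluated at $X'$, then
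$$\Ent(\nu_N)=\E\Bigl[U(X')-U(Y)+\sum_i\log\cJ_i\Bigr].$$
Because $T$ is triangular, $T_i(X')=T_i(X^i)$. Moreover, given the other coordinates of $X^i$, the variable $X_i'$ has the conditional distribution prescribed by $\pi$. Lemma A.1 therefore yields $\E\log\cJ_i\le\E[\partial_iU(X^i)v_i]$ with $v_i=v(X_i',Y_i)$. By (\ref{2.4}) we have $\partial_iU(X')v_i\le\partial_iU(X')(Y_i-X_i')$, and it follows that
\begin{equation}\label{2.6}
\Ent(\nu_N)\le\E[R-\cD],
\end{equation}
where
$$\cD:=D(Y,X'),\qquad R:=\sum_i|\partial_iU(X^i)-\partial_iU(X')|\,|v_i| .$$

{\it Step 3: a pointwise bound for $R$.} Let $\cG_i$ and $\sigma_i$ be the sets and scales of Lemma A.3. Put $u=X'-Y$, $\delta=X'-X$ and
$$e_i=\bar u_i+\bar\delta_i,\qquad r_i=\bar Y_i+e_i,\qquad f_i=\bar Y_i\,I\{Y\notin\cG_i\},$$
$$F=\sum_i\Psi(f_i),\qquad M=\cD+\cS+F,\qquad N_m(w)=n\sum_ir_i^{m-2}w_i^2 .$$
Since $|v_i|\le C|u_i|$, the estimate (\ref{2.3}) and the Cauchy--Schwarz inequality give
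\begin{equation}\label{2.7}
R\le C\{N_p(u)+N_d(u)\}^{1/2}\{N_p(\delta)+N_d(\delta)\}^{1/2}.
\end{equation}
Let $(w,\Delta)$ stand for either $(u,\cD)$ or $(\delta,\cS)$, and let $y^{(i)}$ be $Y$ in the first case and $X^{i-1}$ in the second. In both cases $|y^{(i)}_j-Y_j|\le e_i$ for $j\sim i$. Lemma A.2, applied in the second case to each term of $\cS$, shows that
\begin{equation}\label{2.8}
n\sum_i\bigl(|w_i|^d+Q_i(y^{(i)})w_i^2\bigr)\le C\Delta,\qquad n\sum_i|w_i|^p\le C\Delta+CN_d(w).
\end{equation}
Let $m\in\{p,d\}$. If $Y\in\cG_i$ and $e_i\le c\sigma_i$, with $c$ from Lemma A.3, then $r_i\le C\sigma_i$, and so $r_i^{m-2}\le C\sigma_i^{p-2}\le CQ_i(y^{(i)})$. For all other $i$ we have $r_i\le C(e_i+f_i)$. H\"older's inequality now yields
\begin{equation}\label{2.9}
N_m(w)\le C\Delta+C\Bigl(n\sum_i|w_i|^m\Bigr)^{2/m}\Bigl(n\sum_i(e_i+f_i)^m\Bigr)^{1-2/m}.
\end{equation}
The first part of (\ref{2.8}) implies $n\sum(e_i+f_i)^d\le CM$, and hence $N_d(w)\le C\Delta^{2/d}M^{1-2/d}$. By the second part, $n\sum|w_i|^p$ obeys the same bound. As this holds for both choices of $w$, we also get $n\sum(e_i+f_i)^p\le CM$. We insert these estimates into (\ref{2.9}) with $m=p$ and find
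$$N_p(w)+N_d(w)\le C\Delta^{2\theta}M^{1-2\theta},\qquad\theta=\frac2{pd}\le\frac14 .$$
By (\ref{2.7}) and Young's inequality, for every $\eta>0$,
\begin{equation}\label{2.10}
R\le C\bigl(\cS^\theta\cD^{1-\theta}+\cS^{1-\theta}\cD^\theta+\cS^\theta\cD^\theta F^{1-2\theta}\bigr)\le\cD+C_\eta\cS+\eta F .
\end{equation}

{\it Step 4: conclusion.} The number $F_n=\E F$ depends only on $\pi$. From (\ref{2.5}), (\ref{2.6}) and (\ref{2.10}) we obtain
$$\Ent(\nu_N)-\eta F_n\le\frac{C_\eta}{1+C_\eta}\bigl(\Ent(\nu_0)-\eta F_n\bigr).$$
By Lemma A.3 we have $F_n\le C$, and $F_n\le C_An^{-A}$ if $p=2$. Iteration with $\eta=\gamma/C$, respectively $\eta=1$, gives both assertions. \hfill$\Box$

\bigskip

One sweep from a deterministic state produces a distribution whose entropy is polynomial in $n$. This leads to the conjectured mixing time. Starting points with $b_k=0$, such as the zero matrix, are allowed.

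\bigskip

{\bf Theorem 2.2.} {\it Let $V$ be convex, $\beta>0$ and $\varepsilon\in(0,1)$. The distribution $\mu_t$ after $t$ sweeps from any state $x$ satisfies
$$\|\mu_t-\pi\|_{TV}\le\varepsilon\qquad\mbox{for}\qquad t\ge C\,\log\frac2\varepsilon\;\log\frac{n+\|x\|_\infty}{\varepsilon}.$$
If $V''>0$ at the minimum of $V$, then also $\|\mu_t-\pi\|_{TV}\le C_An^{-A}$ for $t\ge C_A\log(n+\|x\|_\infty)$ and every $A>0$.}

\bigskip

{\bf Proof.} Consider an update of coordinate $i$ from a state $y$. Let $\varphi$ be $U$ as a function of this coordinate and let $t_0$ be its minimum point, which is $0$ for an off-diagonal entry. By convexity and integration by parts, the new value $\xi$ satisfies
$$\E\varphi(\xi)-\varphi(t_0)\le\E[\varphi'(\xi)(\xi-t_0)]=\alpha_i .$$
Thus a sweep increases the expectation of $U$ by at most $\sum\alpha_i\le Cn^2$. In the same way $\int U\,d\pi\le\int\langle y,\nabla U(y)\rangle\,\pi(dy)\le Cn^2$.

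Lemma A.2 gives $U(y)=D(y,0)\ge cn\sum|y_j|^d$. It follows that $\log Z\le Cn^2$, and that $\varphi\le\varphi(t_0)+C(n+U(y))$ on the interval $[t_0,t_0+1]$, whose $m_i$-measure is $1/\alpha_i$. The logarithm of the $m_i$-density of $\xi$ is therefore at most $C(n+U(y))$. The density of $\mu_1$ is the product of $N$ such densities, and we conclude that
\begin{equation}\label{2.11}
\Ent(\mu_1)\le Cn(n^2+U(x)),\qquad\mbox{where}\quad U(x)\le Cn^2(1+\|x\|_\infty)^d .
\end{equation}
The second assertion follows from Theorem 2.1 and Pinsker's inequality.

For the first assertion let $\Gamma\ge n$. By (\ref{2.11}) and Theorem 2.1 with $\gamma=1/16$, a block of $\tau=\lceil C\log\Gamma\rceil$ sweeps brings every state with $U\le\Gamma$ within distance $1/4$ of $\pi$. Run the chain from $x$ together with a stationary chain. If both satisfy $U\le\Gamma$ at the start of a block, they can be coupled so as to agree at its end with probability at least $1/2$. By Markov's inequality, the probability that they have not met after $m$ blocks is at most
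$$2^{-m}+m\,(U(x)+Cn^2m\tau)/\Gamma .$$
This is at most $\varepsilon$ for $m=\lceil\log_2(2/\varepsilon)\rceil$ and $\Gamma=C(n+U(x))^4\varepsilon^{-2}$ with $C$ large. \hfill$\Box$

\bigskip

Each update involves a bounded number of entries. For fixed $\varepsilon$, a total of $O(n\log n)$ univariate draws therefore produces a tridiagonal matrix whose spectrum is within distance $\varepsilon$ of (\ref{1.1}).

\section{Lower bounds}

Both results of this section concern quartic potentials. The conditional distributions can be read off from $\tr J^2=\sum a_k^2+2\sum b_k^2$ and
\begin{align*}
\tr J^3&=\sum a_k^3+3\sum b_k^2(a_k+a_{k+1}),\\
\tr J^4&=\sum a_k^4+4\sum b_k^2(a_k^2+a_ka_{k+1}+a_{k+1}^2)+2\sum b_k^4+4\sum b_k^2b_{k+1}^2 .
\end{align*}
In the first example the repulsion pushes eigenvalues into a distant well, which a change of a single entry is very unlikely to reach.

\bigskip

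{\bf Theorem 3.1.} {\it Let $V(t)=t^2(1-t/M)^2+400\,t^2/M^2$, where $M$ is a sufficiently large absolute constant, and let $\beta>0$. Start from any state with $\|x\|_\infty\le2$. After at most $e^{cn}$ sweeps, the total variation distance between the distribution of the eigenvalues and (\ref{1.1}) is still at least $1-Ce^{-cn}$.}

\bigskip

{\bf Proof.} We claim that an update leaves the box $\|x\|_\infty\le2$ with probability at most $Ce^{-cn}$. The new value of $a_k$ has density proportional to $e^{-\beta n\varphi(t)}$, where, with $\tau=t/M$,
$$|\varphi(t)-V(t)|\le112(|\tau|+\tau^2).$$
If $|\tau|\ge1/2$, then $\varphi(t)\ge64\tau^2$. If $|\tau|\le1/2$ and $|t|\ge2$, then $\varphi(t)\ge t^2/8$ for large $M$. Thus $\varphi(t)\ge\max(1/2,\tau^2)$ for $|t|\ge2$, whereas $\varphi\le1/4$ on a fixed neighbourhood of $0$. This proves the claim for $a_k$.

The new value of $b_k$ has density proportional to $t^{\alpha-1}\exp\{-\beta n(\kappa t^2+2t^4/M^2)\}$, where $\alpha\le\beta n$, and $\kappa\ge1$ if $M\ge24$. Hence $\beta nb_k^2$ is stochastically smaller than a standard Gamma variable with parameter $\beta n/2$, and the claim follows for $b_k$ as well. Consequently, with probability at least $1-Ce^{-cn}$, all eigenvalues stay in $[-6,6]$ during $e^{cn}$ sweeps.

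The integral of the unnormalized density (\ref{1.1}) over $[-6,6]^n$ is at most $12^{n+\beta n^2/2}$. To bound the full integral from below, restrict $\lambda_j$ to $[(j-1)/n,(j-1/2)/n]$ for $j\le n/2$, and to the translate of this interval by $M$ for $j>n/2$. On $[0,1]\cup[M,M+1]$ the potential is bounded independently of $M$, and $\prod_{i<j}(j-i)/(2n)\ge e^{-Cn^2}$. So the full integral is at least
$$(2n)^{-n}e^{-C_0\beta n^2}(M-1)^{\beta\lfloor n^2/4\rfloor}$$
with an absolute constant $C_0$. For large $M$ the cube $[-6,6]^n$ thus has probability at most $Ce^{-cn^2}$ under (\ref{1.1}). \hfill$\Box$

\bigskip

{\bf Theorem 3.2.} {\it Let $V(t)=t^4$, update in the order $a_1,b_1,a_2,\dots$, and start from $a_k=(-1)^k$, $b_k=1$. Then $\|\mu_t-\pi\|_{TV}\ge1/2-o(1)$ as $n\to\infty$, uniformly for $t\le c\log n$.}

\bigskip

{\bf Proof.} Put $\tilde a_k=(-1)^ka_k$ and $\eta=n^{-1/5}$, and suppose that $\|x\|_\infty\le1$. The new value of $b_k$ has density proportional to $s^{\beta(n-k)-1}e^{-\beta n(2s^4+\kappa s^2)}$ with $0\le\kappa\le20$. Except with probability $Ce^{-cn}$ it is at most $1$ and, if $k\le n/2$, at least a constant $c_0\in(0,1)$. The new value of $\tilde a_k$ has density proportional to $e^{-\beta n\varphi(s)}$, where the minimum point $s_0$ of $\varphi$ solves
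\begin{equation}\label{3.1}
s_0^3+2(b_{k-1}^2+b_k^2)s_0=b_{k-1}^2\tilde a_{k-1}+b_k^2\tilde a_{k+1}\qquad(b_0=b_n=0).
\end{equation}
The difference $\varphi(s)-\varphi(s_0)$ is at least $c(s-s_0)^4$, and it is at most $C(s-s_0)^2$ for $|s-s_0|\le1$. So the new value is within $\eta$ of $s_0$, except with probability $C\exp(-cn^{1/5})$.

As long as no exception occurs, all $\tilde a_k$ remain in $[-2\eta,1]$, because (\ref{3.1}) then gives $-\eta\le s_0\le1/2$. For $k\le n/2$, equation (\ref{3.1}) also shows that the new $\tilde a_k$ is at least $c_1\tilde a_{k+1}-C\eta$, where $c_1=c_0^2/5$ and $\tilde a_{k+1}$ has its value from the previous sweep. Hence, after $t\le c\log n$ sweeps,
$$\tilde a_{\lfloor n/2\rfloor-t}\ge c_1^t-C\eta>0$$
with probability $1-o(1)$. Under $\pi$ each $a_k$ is symmetrically distributed. \hfill$\Box$

\section{Polynomial mixing for arbitrary potentials}

We now move the particles themselves. Let $1\le n<L$, let $w(1),\dots,w(L)$ be arbitrary positive weights, and consider the distribution
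\begin{equation}\label{4.1}
\mu(S)=c\prod_{x,y\in S,\ x<y}(y-x)^\beta\prod_{x\in S}w(x)
\end{equation}
on the $n$-element subsets of $\{1,\dots,L\}$. We call it the {\it log-gas with weight $w$}. One step of the {\it particle sampler} removes a uniformly chosen element $x$ from $S$ and draws the next state from $\mu$ conditioned to contain $S\setminus\{x\}$. This chain is reversible and has nonnegative spectrum.

\bigskip

{\bf Theorem 4.1.} {\it For all $\beta>0$ and all weights, the spectral gap of the particle sampler is at least $1/(4nL^{2\beta+3})$. Started from $n$ sites of largest weight, the chain is within total variation distance $\varepsilon$ of $\mu$ after any number of steps exceeding
$$4nL^{2\beta+3}\{(1+\beta)n^2\log L+\log(1/\varepsilon)\}.$$}

\medskip

The proof uses a martingale decomposition of the variance, as in Lu and Yau (1993), and paths which change a configuration from left to right, as in the cutwidth bound of Berger et al.\ (2005). The total interaction across a cut is too large for that bound to be useful here. We therefore compare only interlacing configurations, whose potentials across a cut differ by at most $\beta\log L$.

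\bigskip

{\bf Proof of Theorem 4.1.} For a function $f$ let $\hat f(T)=\E_\mu[f(S)\mid S\supset T]$ and
$$g(S)=\Bigl\{\sum_{x\in S}\bigl(f(S)-\hat f(S\setminus\{x\})\bigr)^2\Bigr\}^{1/2}.$$
The Dirichlet form of $f$ equals $n^{-1}\E_\mu g^2$. If $S$ and $S'$ have $n-1$ elements in common, then
\begin{equation}\label{4.2}
|f(S)-f(S')|\le g(S)+g(S').
\end{equation}
Write $S_t=S\cap[1,t]$. Fix a site $z$ and a possible value $A$ of $S_{z-1}$ for which $q=\mu(z\in S\mid S_{z-1}=A)\in(0,1)$. We construct $X$ and $X'$ with distributions $\mu(\cdot\mid S_z=A\cup\{z\})$ and $\mu(\cdot\mid S_z=A)$ by revealing the sites $z+1,\dots,L$ in turn. At each site we draw one new uniform variable, and each of the two sets receives the site if this variable is below its conditional probability of containing it.

{\it Step 1: interlacing.} Let $h_t=|X_t|-|X'_t|$, so that $h_{z-1}=0$, $h_z=1$ and $h_L=0$. We claim that always $h_t\in\{0,1\}$. Suppose that this holds up to $t\ge z$. The points of $X$ and $X'$ in $[z,t]$ then satisfy $x_1\le x_1'\le x_2\le x_2'\le\cdots$. Given everything revealed so far, $X\setminus X_t$ and $X'\setminus X_t'$ are log-gases on $\{t+1,\dots,L\}$ with weights
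$$u(y)=w(y)\prod_{x\in X_t}(y-x)^\beta,\qquad u'(y)=w(y)\prod_{x\in X'_t}(y-x)^\beta .$$
If $h_t=1$, then
$$\frac{u(y)}{u'(y)}=(y-x_1)^\beta\prod_i\Bigl(\frac{y-x_{i+1}}{y-x_i'}\Bigr)^\beta$$
is nondecreasing, and $X'$ has one more particle left than $X$. By Lemma A.4(ii), the site $t+1$ is at least as likely to belong to $X'$ as to $X$, so $h$ cannot increase.

If $h_t=0$, then $u/u'=e^\phi$ with
$$\phi(y)=\beta\sum_i\int_{x_i}^{x_i'}\frac{ds}{y-s},\qquad t+1\le y\le L.$$
The intervals of integration lie in $[1,t]$ and do not overlap. Hence
\begin{equation}\label{4.3}
0\le\phi(y)\le\beta\log L,\qquad-\frac\beta{y-t}\le\frac{d\phi}{dy}\le0 .
\end{equation}
By Lemma A.4(i), the site $t+1$ is at least as likely to belong to $X$ as to $X'$, so $h$ cannot decrease. This proves the claim.

{\it Step 2: a path from $X$ to $X'$.} For $t\ge z-1$ with $h_t=0$ put $Z^t=X_t'\cup(X\setminus X_t)$. Then $Z^{z-1}=X$ and $Z^L=X'$. Let $s<t$ be consecutive zeros of $h$. If $t=s+1$, then $Z^s=Z^t$. Otherwise $X$ and $X'$ agree strictly between $s+1$ and $t$, and $Z^t$ arises from $Z^s$ by moving a particle from $s+1$ to $t$. By (\ref{4.2}),
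\begin{equation}\label{4.4}
|f(X)-f(X')|\le g(X)+2\sum_{t>z}g(Z^t)\,I\{h_t=0\}.
\end{equation}

{\it Step 3: the distribution of $Z^t$.} Let $t>z$ and condition on the history $\mathcal F_t$ up to site $t$, with $h_t=0$. Let $\nu_\theta$ be the log-gas of the $m$ remaining particles $y_1<\dots<y_m$ with weight $u'e^{\theta\phi}$. Then $X\setminus X_t$ has distribution $\nu_1$, and $X'\setminus X_t'$ has distribution $\nu_0$. Put $\Phi=\sum\phi(y_j)$ and $\kappa(\theta)=\log\int e^{\theta\Phi}d\nu_0$. The function $\kappa$ is convex, with $\kappa'(\theta)=\int\Phi\,d\nu_\theta$.

By (\ref{4.3}) the function $(y-t)^\beta e^{\phi(y)}$ is nondecreasing. Lemma A.4(iii) thus shows that $(y_2,\dots,y_m)$ under $\nu_{\theta+1}$ is stochastically larger than $(y_1,\dots,y_{m-1})$ under $\nu_\theta$. Since $\phi$ is nonincreasing with values in $[0,\beta\log L]$, we get $\kappa'(\theta+1)\le\kappa'(\theta)+\beta\log L$. (For $m\le1$ this is obvious.) Consequently
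$$\int\Bigl(\frac{d\nu_1}{d\nu_0}\Bigr)^2d\nu_0=e^{\kappa(2)-2\kappa(1)+\kappa(0)}\le e^{\kappa'(2)-\kappa'(0)}\le L^{2\beta}.$$
The sets $Z^t$ and $X'$ agree up to $t$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{4.5}
\E[g(Z^t)\mid\mathcal F_t]\le L^\beta\,\E[g(X')^2\mid\mathcal F_t]^{1/2}\qquad\mbox{on }\{h_t=0\}.
\end{equation}

{\it Step 4: conclusion.} From (\ref{4.4}) and (\ref{4.5}) we obtain
$$|\E f(X)-\E f(X')|\le\{\E g(X)^2\}^{1/2}+2(L-1)L^\beta\{\E g(X')^2\}^{1/2},$$
and therefore
$$q(1-q)\{\E f(X)-\E f(X')\}^2\le4L^{2\beta+2}\{q\,\E g(X)^2+(1-q)\E g(X')^2\}.$$
The left side is the conditional variance of $\E_\mu[f\mid S_z]$ given $S_{z-1}=A$, and the last bracket is $\E_\mu[g^2\mid S_{z-1}=A]$. For $q\in\{0,1\}$ this conditional variance vanishes. Averaging over $A$ and summing over $z$ yields $\mathrm{Var}_\mu f\le4L^{2\beta+3}\E_\mu g^2$, which is the bound on the gap.

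After $k$ steps from a set $S^*$ the distance to $\mu$ is at most $\mu(S^*)^{-1/2}e^{-k\cdot\mathrm{gap}}$. If $S^*$ consists of $n$ sites of largest weight, then $\mu(S^*)\ge L^{-n-\beta n^2/2}$, and the second assertion follows. \hfill$\Box$

\bigskip

It remains to pass to continuous ensembles. We count arithmetic operations, evaluations of elementary functions and of the potential, and draws of uniform variables.

\bigskip

{\bf Theorem 4.2.} {\it Fix $\beta>0$ and let $W:[0,1]\to\mathbb R$ be Lipschitz with constant $\Lambda\ge1$. The distribution on $[0,1]^n$ with density proportional to
$$f(\lambda)=\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_ie^{-W(\lambda_i)}$$
can be sampled within total variation distance $\varepsilon$ in time polynomial in $n$, $\Lambda$ and $1/\varepsilon$. For every polynomial potential $V$, convex or not, the ensemble (\ref{1.1}) can be sampled within distance $\varepsilon$ in time polynomial in $n$ and $1/\varepsilon$.}

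\bigskip

{\bf Proof.} Divide $[0,1]$ into $L\ge8n^2\Lambda$ equal cells, let $t^*$ be the centre of the cell containing $t$, and put $f^*(\lambda)=f(\lambda_1^*,\dots,\lambda_n^*)$. To sample from the normalized $f^*$, draw the occupied cells from a log-gas (\ref{4.1}), choose a uniform point in each, and permute at random. By Theorem 4.1 it suffices to show that the normalized $f$ and $f^*$ are close for a polynomially large $L$.

Under $f$ and $f^*$, the conditional density of one coordinate is proportional to $\psi(t)$ and $\psi(t^*)$, respectively, where $\psi=|P|^\beta e^{-W}$ for some polynomial $P$ of degree $n-1$. Let $I\subset[0,1]$ be an interval of length $1/\Lambda$ which contains a maximum point of $\psi$. Markov's inequality for polynomials gives $|P'|\le2n^2\Lambda\max_I|P|$ on $I$. Hence $\psi\ge2^{-\beta}e^{-1}\max\psi$ on a subinterval of length $1/(4n^2\Lambda)$, and both conditional densities are bounded by $Cn^2\Lambda$.

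Under either distribution, the event $\min_{i\ne j}|\lambda_i-\lambda_j|<\eta$ therefore has probability at most $Cn^4\Lambda\eta$. On its complement we have, for $L\ge2/\eta$,
$$|\log(f^*/f)|\le n\Lambda/L+Cn^2/(L\eta).$$
With $\eta=c\varepsilon/(n^4\Lambda)$ and $L=\lceil Cn^6\Lambda\varepsilon^{-2}\rceil$ the two distributions are within distance $\varepsilon/2$. This proves the first assertion.

For (\ref{1.1}), integration by parts gives $\beta n\,\E\sum\lambda_iV'(\lambda_i)=n+\beta n(n-1)/2$. As $tV'(t)\ge ct^2-C$, we have $\E\sum\lambda_i^2\le Cn$. Restricting to $[-R,R]^n$ with $R=C(n/\varepsilon)^{1/2}$ thus changes the distribution by at most $\varepsilon/2$. After rescaling to $[0,1]$, the first assertion applies with $\Lambda=CnR^{\deg V}$. \hfill$\Box$

\bigskip

We do not claim that the exponents in this section are optimal. We also leave open for which nonconvex potentials the much faster sampler of Section 2 still mixes in logarithmic time.

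\section{Appendix: auxiliary results}

{\bf Lemma A.1.} {\it Let $m$ be Lebesgue measure on $I=\mathbb R$ (with $\alpha=1$), or $m(dt)=t^{\alpha-1}dt$ on $I=(0,\infty)$ with $\alpha>0$. Let $\xi$ have $m$-density proportional to $e^{-\varphi}$, where $\varphi$ is a polynomial. Let $T:I\to I$ be nondecreasing with $\E T(\xi)^2<\infty$, and put
$$\cJ_T(t)=T'(t)\Bigl(\frac{T(t)}t\Bigr)^{\alpha-1},\qquad v(t,s)=\begin{cases}s-t,&\alpha\ge1,\\ t\{(s/t)^\alpha-1\}/\alpha,&\alpha<1.\end{cases}$$
Then $v(t,s)\le s-t$, $|v(t,s)|\le|s-t|/\min(\alpha,1)$ and
$$\E\log\cJ_T(\xi)\le\E[\varphi'(\xi)\,v(\xi,T(\xi))].$$
The expectation of the positive part of $\log\cJ_T(\xi)$ exceeds the right side by at most $\max(\alpha,1)$.}

\bigskip

{\bf Proof.} The bounds on $v$ follow from $r^\alpha-1\le\alpha(r-1)$ and $|r^\alpha-1|\le|r-1|$ for $\alpha<1$. Let $\omega(t)=t^{\alpha-1}v(t,T(t))$. Almost everywhere,
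$$t^{1-\alpha}\omega'=\begin{cases}T'-1+(\alpha-1)(T/t-1),&\alpha\ge1,\\ \cJ_T-1,&\alpha<1.\end{cases}$$
In both cases this is at least $\log\cJ_T$ and at least $-\max(\alpha,1)$. The singular part of the measure $d\omega$ is nonnegative. So, for continuity points $a<b$,
$$\int_a^b\omega'e^{-\varphi}dt\le\bigl[\omega e^{-\varphi}\bigr]_a^b+\int_a^b\varphi'\omega e^{-\varphi}dt .$$
At an infinite end of $I$ the boundary term tends to $0$ along a sequence, because $\omega e^{-\varphi}$ is integrable. At the end $0$ we have $-\omega(a)\le a^\alpha/\min(\alpha,1)\to0$. In the limit we obtain $\E[\xi^{1-\alpha}\omega'(\xi)]\le\E[\varphi'(\xi)v(\xi,T(\xi))]$, which gives both claims. \hfill$\Box$

\bigskip

In the next two lemmas $V$ is convex and normalized as in Section 2.

\bigskip

{\bf Lemma A.2.} {\it The function $U$ is convex, and for $x,y\in\mathbb R^N$ and $w=x-y$,
\begin{align*}
n\sum_i\bigl(|w_i|^d+Q_i(y)w_i^2\bigr)&\le CD(y,x),\\
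n\sum_i|w_i|^p&\le CD(y,x)+Cn\sum_i\bar y_i^{\,d-2}w_i^2 .
\end{align*}}

{\bf Proof.} By equivalence of norms, the integral over $[0,1]$ of a nonnegative polynomial of degree at most $d$ is at least $c$ times the modulus of each coefficient. In particular the divided difference of $V'$ satisfies
$$V'[s,t]=\int_0^1V''(s+\tau(t-s))\,d\tau\ge cV''(s).$$
Let $B=J(w)$ and $g(\tau)=\frac{d^2}{d\tau^2}\tr V(J(y)+\tau B)$. In an eigenbasis of $J(y)+\tau B$, with eigenvalues $\lambda_k$, we have $g(\tau)=\sum_{k,l}V'[\lambda_k,\lambda_l]B_{kl}^2\ge0$. So $U$ is convex, and
$$g(0)\ge c\tr\{BV''(J(y))B\}\ge c\sum_iQ_i(y)w_i^2,$$
since in the standard basis the $k$th column of $B$ is supported on $\{k-1,k,k+1\}$. The coefficient of $\tau^{d-2}$ in $g$ is a positive multiple of $\tr B^d$, and $\tr B^d\ge\sum_k((B^2)_{kk})^{d/2}\ge\sum|w_i|^d$. The first inequality now follows from $D(y,x)=\beta n\int_0^1\tau g(\tau)\,d\tau$.

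For the second inequality we indicate the potential by a subscript. Near $0$ we have $V''(t)\ge ct^{p-2}$, and $V''\ge0$ everywhere. Hence $V(t)-ct^p+Ct^d$ is convex for suitable constants, which gives $cD_{t^p}\le D_V+CD_{t^d}$. By the argument above, $D_{t^p}\ge cn\sum|w_i|^p$. By (\ref{2.3}) for the potential $t^d$,
$$D_{t^d}\le Cn\sum_i(\bar y_i+\bar w_i)^{d-2}w_i^2\le Cn\sum_i\bar y_i^{\,d-2}w_i^2+Cn\sum_i|w_i|^d,$$
and the last term is at most $CD_V$. \hfill$\Box$

\bigskip

{\bf Lemma A.3.} {\it There are Borel sets $\cG_i\subset\mathbb R^N$ and scales $\sigma_i=\sigma_i(y)\in(0,1]$ with the following properties.

(i) If $y\in\cG_i$, then $\bar y_i\le C\sigma_i$, and $Q_i(x)\ge c\sigma_i^{p-2}$ whenever $\max_{j\sim i}|x_j-y_j|\le c\sigma_i$.

(ii) If $Y$ has distribution $\pi$, then $\sum_i\E[\Psi(\bar Y_i)I\{Y\notin\cG_i\}]\le C$. If $p=2$, this sum is at most $C_An^{-A}$ for every $A>0$.}

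\bigskip

{\bf Proof.} Put $\ell_i=2n-i$ and $s_i=(\ell_i/(2n))^{1/p}$. Let $K$ be a large constant. For $\ell_i>2d$ define
$$\cG_i^0=\{y:\ \bar y_i\le Ks_i,\ \mbox{and } y_j\ge s_i/K\mbox{ for all off-diagonal }j\sim i\},$$
and let $\cG_i^0$ be empty otherwise. If $p>2$, we take $\cG_i=\cG_i^0$ and $\sigma_i=s_i$. If $p=2$, we add the set $\{\bar y_i\le\eta\}$ and use $\sigma_i=1$ on it. Here $\eta>0$ is so small that $\bar x_i\le2\eta$ implies $Q_i(x)\ge V''(0)/2$. Then (i) is clear on the added set.

(i) Write $s=s_i$ and suppose that $\ell_i>2d$, that $\bar x_i\le2Ks$, and that $x_j\ge s/(2K)$ for all off-diagonal $j\sim i$. On the real line $V''=|q|^2$ for a complex polynomial $q$ of degree $d/2-1$ with a zero of order $p/2-1$ at $0$. Thus $Q_i(x)$ is the minimum of $\|q(J)h\|^2$ over unit vectors $h$ supported on $\{k-1,k,k+1\}$. This norm involves only coordinates $j\sim i$.

Let $\tilde q\ne0$ be any polynomial of degree $r\le d/2-1$, and let $l$ be the last index with $h_l\neq0$. Then $l+r\le n$, and the entry of $\tilde q(J/s)h$ with index $l+r$ is a product of nonzero factors. The relevant entries of $J/s$ range over a fixed compact set. So $\|\tilde q(J/s)h\|$ is at least $c$ times the largest modulus of a coefficient of $\tilde q$. Taking $\tilde q(t)=q(st)$ proves (i).

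(ii) All norms and probabilities refer to $\pi$. Let $G_k=\beta n(JV'(J))_{kk}$. Convexity gives $tV'(t)>0$ for $t\ne0$, and hence $tV'(t)\ge c(t^p+t^d)$. By Jensen's inequality,
\begin{equation}\label{5.1}
G_k\ge c\,\Psi\bigl((a_k^2+b_{k-1}^2+b_k^2)^{1/2}\bigr).
\end{equation}
Consider the operator $\cL_k=a_k\partial_{a_k}+\frac12b_{k-1}\partial_{b_{k-1}}+\frac12b_k\partial_{b_k}$, where terms with $b_0$ or $b_n$ are omitted. We have $\cL_kU=G_k$. Integration by parts gives, for every polynomial $f$,
$$\E[(G_k-\gamma_k)f]=\E[\cL_kf],\qquad\mbox{where}\quad\gamma_k=\E G_k\le1+\beta(n-k+1).$$
By (\ref{5.1}), $|\cL_kG_k|\le C\sum_{|l-k|\le d}G_l$. We choose $f=(G_k-\gamma_k)^{m-1}$ with $m$ even and apply H\"older's inequality to get
$$\|G_k-\gamma_k\|_m^2\le Cm\sum_{|l-k|\le d}\|G_l\|_{m/2}.$$
Induction over $m=2,4,8,\dots$ yields $\|G_k-\gamma_k\|_m\le C_m(n-k+1)^{1/2}$. Together with (\ref{5.1}), this shows that there is a constant $K_0$ such that, for all $m$,
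\begin{equation}\label{5.2}
\|\Psi(\bar Y_i)\|_m\le C_m\ell_i,\qquad P\Bigl(\max_{|j-i|\le4d}|Y_j|>K_0s_i\Bigr)\le C_m\ell_i^{-m}.
\end{equation}

Next let $j\sim i$ be off-diagonal, so that $\alpha_j\ge c\ell_i$. Condition on all other coordinates, and assume that those within distance $2d$ of $j$ are bounded by $K_0s_i$. As the $j$th coordinate runs through $[0,s_i]$, the function $U$ varies by at most $C_1\ell_i$, where $C_1$ does not depend on $K$. The conditional probability of $Y_j<s_i/K$ is therefore at most $e^{C_1\ell_i}K^{-\alpha_j}\le e^{-\ell_i}$, provided that $K\ge K_0$ is large enough.

It follows that $P(Y\notin\cG_i^0)\le C_m\ell_i^{-m}$ for all $i$ and $m$. By (\ref{5.2}) and the Cauchy--Schwarz inequality,
$$\E[\Psi(\bar Y_i)^{A+1}I\{Y\notin\cG_i^0\}]\le C_A\ell_i^{-2}\qquad(A\ge0).$$
Summation with $A=0$ gives the first bound. If $p=2$, then $\Psi(\bar Y_i)\ge\eta^2n$ outside $\cG_i$, and the second bound follows as well. \hfill$\Box$

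\bigskip

In the last lemma particles are listed in increasing order, and $\preceq$ denotes stochastic domination for the coordinatewise order.

\bigskip

{\bf Lemma A.4.} {\it Let $y$ and $\tilde y$ be log-gases on $\{t+1,\dots,L\}$ with the same $\beta$ and positive weights $u$ and $\tilde u$. Let $\tilde y$ have $m$ particles.

(i) If $y$ has $m$ particles and $\tilde u/u$ is nondecreasing, then $y\preceq\tilde y$.

(ii) If $y$ has $m+1$ particles and $\tilde u/u$ is nondecreasing, then $(y_1,\dots,y_m)\preceq\tilde y$.

(iii) If $y$ has $m$ particles and $(x-t)^\beta\tilde u(x)/u(x)$ is nondecreasing, then $(y_1,\dots,y_{m-1})\preceq(\tilde y_2,\dots,\tilde y_m)$.}

\bigskip

{\bf Proof.} We use the inequality of Holley (1974), which by Ahlswede and Daykin (1978) does not require strict positivity: if two distributions on a finite distributive lattice satisfy $\nu(x)\tilde\nu(z)\le\nu(x\wedge z)\tilde\nu(x\vee z)$ for all $x,z$, then $\nu\preceq\tilde\nu$. Strictly increasing tuples of a given length form such a lattice, and for $i<j$
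$$(x_j-x_i)(z_j-z_i)\le(x_j\wedge z_j-x_i\wedge z_i)(x_j\vee z_j-x_i\vee z_i).$$
Indeed, equality holds unless one of the intervals $[x_i,x_j]$, $[z_i,z_j]$ contains the other, and in that case the difference of the two sides is $|z_i-x_i|\,|x_j-z_j|$. Holley's condition therefore holds for two log-gases with equally many particles and weights $ua$ and $ub$, whenever $a\ge0$ is nonincreasing and $b\ge0$ is nondecreasing. This proves (i).

Conditioning on the position $r$ of the last particle of $y$ multiplies the weight of the others by the nonincreasing function $(r-x)_+^\beta$. Averaging over $r$ gives (ii). For (iii) we also condition on $\tilde y_1=s>t$. This multiplies $\tilde u$ by $(x-s)_+^\beta$, and $(x-s)_+^\beta/(x-t)^\beta$ is nondecreasing. \hfill$\Box$

\bigskip

{\large References}

R. Ahlswede and D. E. Daykin (1978). An inequality for the weights of two families of sets, their unions and intersections. Z. Wahrsch. Verw. Gebiete 43, 183--185.

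N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant (2019). Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. Proc. 51st ACM STOC, 1--12.

F. Ascolani, H. Lavenant and G. Zanella (2024). Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.

A. Beck and L. Tetruashvili (2013). On the convergence of block coordinate descent type methods. SIAM J. Optim. 23, 2037--2060.

N. Berger, C. Kenyon, E. Mossel and Y. Peres (2005). Glauber dynamics on trees and hyperbolic graphs. Probab. Theory Related Fields 131, 311--340.

A. Blanca and M. T. Rafid (2026). Optimal mixing of the systematic scan dynamics via approximate tensorization of entropy. arXiv:2609.05750.

D. Cordero-Erausquin (2002). Some applications of mass transport to Gaussian-type inequalities. Arch. Ration. Mech. Anal. 161, 257--269.

I. Dumitriu and A. Edelman (2002). Matrix models for beta ensembles. J. Math. Phys. 43, 5830--5847.

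G. Gautier, R. Bardenet and M. Valko (2021). Fast sampling from $\beta$-ensembles. Stat. Comput. 31. arXiv:2003.02344.

A. Goyal, G. Deligiannidis and N. Kantas (2025). Mixing time bounds for the Gibbs sampler under isoperimetry. arXiv:2506.22258.

R. Holley (1974). Remarks on the FKG inequalities. Comm. Math. Phys. 36, 227--231.

J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag (2006). Determinantal processes and independence. Probab. Surv. 3, 206--229.

R. Killip and I. Nenciu (2004). Matrix models for circular ensembles. Int. Math. Res. Not. 2004, no. 50, 2665--2701.

M. Krishnapur, B. Rider and B. Vir\'ag (2016). Universality of the stochastic Airy operator. Comm. Pure Appl. Math. 69, 145--199. Numbering as in arXiv:1306.4832.

S. L. Lu and H.-T. Yau (1993). Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. Comm. Math. Phys. 156, 399--433.

M. Talagrand (1996). Transportation cost for Gaussian and other product measures. Geom. Funct. Anal. 6, 587--600.

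N. S. Wadia (2024). A mixing time bound for Gibbs sampling from log-smooth log-concave distributions. arXiv:2412.17899.

A. Zhang (2026). Almost-optimal CLT for G$\beta$E via Lorentzian polynomials. arXiv:2610.24211.

\end{document}
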